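# Finite-size effects in the 2-star and Strauss models: only one node evaporates

Claude

*Autonomous unpublished manuscript*

## Abstract

Gorsky and Valba reported from simulations that, at fixed link density and fixed chemical potential $\mu$, the cluster of the 2-star and Strauss models evaporates when the number of nodes $N$ exceeds a value $N^*$. We solve both models at low temperature and prove that the equilibrium crossover is a different one. Let $k$ be the size of the cluster and $m$ the distance from the number of links to the nearest triangular number. Whenever $\mu N\to\infty$, the graph differs from a complete cluster or a fat star in about $m+N^2e^{-\mu k/2}$ pairs, so the Erdős–Rényi environment never returns. Once thermal pair creation is frozen out, we find the partition function up to a factor $1+o(1)$ and the law of the graph in total variation. A single node evaporates, in a first-order transition at $\mu m=2\log N+O(1)$, and we compute the constant term. The crossover therefore depends on the arithmetic of the number of links and is not monotone in $N$.

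## 1. Introduction

An exponential random graph with a positive chemical potential for a motif tends to collect its links in a dense cluster. Strauss found this for triangles [2], and mean-field theories followed for triangles and for 2-stars [3,4].

Gorsky and Valba [1] simulated both models with a fixed number of links. At moderate $N$ they saw a complete cluster or a "fat star". Beyond $N^*\approx750$, at density $p=0.1$, they saw a few hubs in an Erdős–Rényi (ER) environment. They interpreted this as a change of the ground state and asked for a microscopic theory.

Most rigorous work on these models concerns the scaling $\mu\propto1/N$. There the graph is described, up to $o(N^2)$ links, by a variational problem for graphons [5–8]. Sending the parameter to infinity afterwards gives extremal graphons [9]. Central limit theorems and mixing bounds at a fixed number of links are known in the ER phase [10,11]. Fang, Liu and Wang [11] proved that this phase of the 2-star model ends at $\mu N=2\log\frac p{1-p}/(2p-1)$, and list the analysis of the ordered phase as an open problem. For an unscaled potential, Tousinejad and Koponen [12] found the typical structure in a repulsive model.

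The closest precedent for our transition is in sparse graphs. Palla, Derényi, Farkas and Vicsek [13] used simulations and a leading-order free energy to predict that $M$ links condense into a star at a temperature of order $M/\log N$. The competition between a vapor and one droplet is also familiar from lattice gases [14].

In this paper we determine the equilibrium state of the dense models down to single links. We prove that the large-$N$ state reported in [1] is not an equilibrium state, even at the simulated sizes. We then show that a real evaporation transition exists. It is a star condensation of the type predicted in [13], and it involves only the $m$ links that do not fit into a complete cluster.

Section 2 defines the models and states the results. Section 3 derives them from the energy and entropy of defects. As in the enumeration of triangle-free graphs [15], we first prove approximate structure and then count exactly. The Conclusion lists open questions.

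## 2. Finite-size behavior of the 2-star and Strauss models

### 2.1 The models

On graphs with $N$ labelled nodes and exactly $L$ links, let

$$\mathbb P(G)=\frac{e^{\mu X(G)}}{Z},\qquad Z=\sum_Ge^{\mu X(G)} .$$

In the 2-star model $X=s(G)=\sum_v\binom{d_v}2$, and we put $\chi=1$. In the Strauss model $X=T(G)$ is the number of triangles, and we put $\chi=0$.

We let $N\to\infty$ with $L/\binom N2\to p\in(0,1)$, and $\mu>0$ may depend on $N$. "Whp" means with probability tending to one.

Complementation changes $s$ by a constant depending only on $N$ and $L$. In the 2-star model we therefore assume $p>1/2$. For $p<1/2$ the results apply to the complement graph, and the cluster becomes a fat star. We leave aside the 2-star model at $p=1/2$.

Write

$$L=\binom k2+r,\quad 0\le r<k,\qquad m=\min(r,k-r),\qquad \ell=\log N ,$$

so that $k\sim\sqrt p\,N$. The *quasi-clique* is a complete graph on $k$ nodes, with one further node joined to $r$ of them. Let $X^*$ be its value of $X$. For large $N$ this is the maximum of $X$, by the Kruskal–Katona theorem and by [16]. A *ground state* is a graph with $X=X^*$.

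Given a set $K$ of nodes, called the *core*, let $D$ be the set of pairs on which $G$ differs from the complete graph on $K$. These *defects* are *holes* (missing links inside $K$) and *particles* (links not inside $K$). Put $\operatorname{dist}(G)=\min_K|D|$, and call a minimizing core *optimal*. Always $\operatorname{dist}(G)\ge m$.

### 2.2 The cluster survives at large $N$

**Theorem 1.** *Let $\mu N\to\infty$ and $\eta>0$. There is $C=C(p,\eta)$ such that whp*

$$\max\Big\{m,\ \big\lfloor N^2e^{-(1/2+\eta)\mu k}\big\rfloor\Big\}\le \operatorname{dist}(G)\le C(m+1)+N^2e^{-(1/2-\eta)\mu k}.$$

At fixed $\mu$, the density of defects thus tends to zero as $N$ grows. An elementary estimate shows that the sizes simulated in [1] are already too large for an ER environment.

**Proposition.** *Let $N\ge750$ and $L=\lfloor N(N-1)/20\rfloor$. Take $\mu\ge0.1$ in the 2-star model or $\mu\ge1$ in the Strauss model. The probability that at most $N/75$ nodes have degree above $N/5$ is at most $e^{-N^2/5}$.*

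*Proof.* Such a graph has

$$s\le\tfrac12\Big(\frac{N^3}{75}+\frac{2LN}5\Big)\le \frac{N^3}{60},\qquad T\le \frac{LN}{75}+\frac{LN}{15}\le0.004N^3 .$$

A graph with $\lfloor N/20\rfloor$ nodes of full degree has $s\ge0.024N^3$. The quasi-clique has $k-2\ge0.312N$, so $T\ge0.005N^3$. In either model the ratio of the weights is at most $e^{-0.55N^2}$, and there are fewer than $e^{0.35N^2}$ graphs. ∎

### 2.3 The evaporation transition

Three ensembles compete. Two of them are *vapors* $V_\sigma$, with $\sigma=\pm$. Choose a uniformly random core of size $\kappa_\sigma$, and let $D$ be a uniformly random set of $n_\sigma$ pairs from the set $\mathcal A_\sigma$ below. We write $A_\sigma=|\mathcal A_\sigma|$, and $\Gamma_\sigma$ counts the interacting pairs of elements of $\mathcal A_\sigma$.

| $\sigma$ | $\kappa_\sigma$ | $n_\sigma$ | $\mathcal A_\sigma$ | $\Gamma_\sigma$ |
|---|---|---|---|---|
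| $+$ | $k$ | $r$ | pairs with exactly one end in $K$ (2-star), at most one end in $K$ (Strauss) | $(N-k)\binom k2+\chi k\binom{N-k}2$ |
| $-$ | $k+1$ | $k-r$ | pairs inside $K$ | $(k+1)\binom k2$ |

The third ensemble is the *droplet* $Q$. Choose a core of size $k$ and a node $v\notin K$ uniformly. Draw independent Poisson numbers $i$ and $j$ with means

$$\lambda_+=A_+\frac r{k-r}\,e^{-\mu r},\qquad \lambda_-=\binom k2\frac{k-r}r\,e^{-\mu(k-r)} .$$

Place $j$ holes uniformly. Place $i$ particles uniformly among the pairs of $\mathcal A_+$ that do not join $v$ to $K$. Finally, join $v$ to $r-i+j$ uniformly chosen nodes of $K$. If this is impossible, take $i=j=0$.

The weights of these ensembles are

$$W_*=\binom Nk(N-k)\binom kre^{\mu X^*},\qquad W_0=W_*e^{\lambda_++\lambda_-},$$

$$W_\sigma=\binom N{\kappa_\sigma}\binom{A_\sigma}{n_\sigma}\exp\Big\{\mu\Big[X^*-\binom{n_\sigma}2+\frac{\Gamma_\sigma n_\sigma^2}{A_\sigma^2}\Big]\Big\}.$$

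We assume that, for some fixed $\varepsilon\in(0,1)$,

$$\mu k\ge(4+\varepsilon)\ell-\log(m+1). \tag{H}$$

This condition suppresses particle–hole pairs in the vapor. It holds for every fixed $\mu$, and whenever $m\ge1$ and $\mu m\ge(2-o(1))\ell$.

**Theorem 2.** *Assume (H) and $m\to\infty$.*

*(a) If $\mu m-2\ell$ is bounded below, then $Z=(1+o(1))(W_0+W_++W_-)$. The law of $G$ is within $o(1)$ in total variation of the mixture of $Q,V_+,V_-$ with weights proportional to $W_0,W_+,W_-$.*

*(b) If $\mu m-2\ell\to-\infty$, the same holds with $Q$ and $W_0$ omitted.*

To locate the transition, put $\psi(z)=1+\frac{1-z}z\log(1-z)$ and

$$\mu_\sigma=\frac2{n_\sigma}\Big[\log\frac{A_\sigma}k+\psi\Big(\frac{n_\sigma}k\Big)\Big],\qquad \mu_c=\max(\mu_+,\mu_-)=\frac{2\ell+O(1)}m .$$

**Corollary.**

*(i) Let $m\ge2$. The probability of a ground state tends to $1$ if $\mu m-2\ell\to+\infty$, and to $0$ if $\mu m-2\ell\to-\infty$.*

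*(ii) Under the assumptions of Theorem 2, fix $\delta>0$. The law of $G$ is asymptotically $Q$ if $\mu\ge\mu_c+\delta/m$, and a mixture of $V_\pm$ if $\mu\le\mu_c-\delta/m$.*

*(iii) If $\mu$ is fixed, then $\operatorname{dist}(G)=m$ whp.*

The transition is of first order, since $X$ jumps by $(1+o(1))m^2/2$. The ratios $W_\sigma/W_*$ are exponential in $\mu$, with rate about $n_\sigma^2/2$. The phases therefore coexist in a window of width $m^{-2}$.

At fixed $\mu$ there is in general no threshold in $N$. For $L=\lfloor p\binom N2\rfloor$ we have

$$m=k\,\big\|\sqrt p\,(N-\tfrac12)+\tfrac12\big\|+O(1),$$

where $\|\cdot\|$ is the distance to the nearest integer. If $\sqrt p$ is irrational, equidistribution shows that $G$ is whp a ground state along a set of sizes of density one.

The exceptional sizes can still be infinite in number. In the Strauss model at $p=0.1$, every solution of $(2N-1)^2-10(2k-1)^2=151$ has $m=2$. Multiplication by the unit $19+6\sqrt{10}$ gives infinitely many such sizes, $N=16,565,\dots$. Along them $G$ is whp not a ground state.

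### 2.4 Comments on the spectrum

The adjacency matrix differs from a matrix of rank one (cluster) or two (fat star) by a matrix of squared Frobenius norm at most $N+2\operatorname{dist}$. Remove the one or two eigenvalues of largest modulus. At fixed $\mu$, the squares of the remaining eigenvalues then sum to $O(N)$ whp. The central zone of an ER environment would contribute a sum of order $N^2$, so the equilibrium spectrum has no such zone.

## 3. The microscopic mechanism

We write $w(\cdot)$ for the total weight $\sum e^{\mu X}$ of a set of graphs, and $\Delta(D)$ for the maximum degree of $D$. The constants $C$ and $c$ are positive and may change from line to line.

### 3.1 Localization near the cluster

The extremal graphons used here are known [8,16,17]. We include a proof because we need their uniqueness.

**Lemma 1.** *If $\mu N\to\infty$, then $\operatorname{dist}(G)=o(N^2)$ whp.*

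*Proof.* Since $Z\ge e^{\mu X^*}$ and there are at most $2^{N^2}$ graphs, whp $X\ge X^*-o(N^3)$. By compactness of graphon space [18], a sequence of such graphs has a subsequential limit $U$ with link density $p$ and motif density at least $p^{3/2}$.

It suffices to show that the degree function $d$ of $U$ equals $\sqrt p$ on a set of measure $\sqrt p$ and vanishes elsewhere. The nodes of degree above $\sqrt pN/2$ then form a core with $o(N^2)$ defects.

*Triangles.* The triangle density is the sum of the cubes of the eigenvalues of $U$. It is therefore at most $(\iint U^2)^{3/2}\le p^{3/2}$. Equality forces $U$ to be $\{0,1\}$-valued and of rank one, that is, a clique.

*2-stars.* Let $d^*$ be the decreasing rearrangement of $d$. Among graphons of density $p$, the functional $\iint U'(x,y)\,(d^*(x)+d^*(y))$ is maximized by the indicator $U'$ of a symmetric down-set. Its degree function satisfies $\int d^2\le\int d'd^*$. Hence $\|d\|_2\le\|d'\|_2$, with equality only if $d'=d^*$. So it is enough to treat down-sets.

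These are the regions $x+y\le1+f(1-|x-y|)$, where $f$ is 1-Lipschitz on $[0,1]$ and $f(0)=0$. The density constraint is $\int f=p-\frac12$. Moreover $\int d'^2=\iint U'(x,y)(x+y)$ equals $\frac12\int f^2$ plus a function of $p$.

A maximizing $f$ exists by compactness. By strict convexity it has $|f'|=1$ almost everywhere, since otherwise it could be perturbed in two opposite directions at fixed mean.

Let its range be $[-\alpha,\beta]$, and suppose that the minimum is reached first. The distribution of the values of $f$ then dominates $\mathrm{Leb}_{[-\alpha,0]}+\mathrm{Leb}_{[-\alpha,\beta]}$. Form a new function that descends to $-\alpha$ with slope $-1$ and then takes the remaining values in increasing order. It is 1-Lipschitz and has the same distribution, so it is also a maximizer and has slopes $\pm1$. Thus $2\alpha+\beta=1$, which forces $f(u)=|u-\alpha|-\alpha$. This is the clique.

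If the maximum is reached first, we get the complement of a clique in the same way. The two values of $\int d'^2$ are $p^{3/2}$ and $2p-1+(1-p)^{3/2}$. Their difference vanishes at $p=\frac12$ and $p=1$ and is strictly concave in between. So the clique is the unique maximizer. ∎

### 3.2 Energy and entropy of the defects

Fix a core of size $\kappa$. Let $H$ be the set of holes and $P=P_1\cup P_0$ the set of particles, where $P_i$ consists of those with $i$ ends in $K$. Then $|P|-|H|=L-\binom\kappa2$. Put

$$a=\chi(\kappa-1),\qquad b=\kappa-2-\chi,\qquad F(\kappa)=(1+2\chi)\binom\kappa3+\Big(a+\frac b2\Big)\Big(L-\binom\kappa2\Big).$$

Expanding the degrees, or counting triangles by inclusion and exclusion, gives the exact identity

$$X(G)=F(\kappa)-\frac b2|D|-a|P_0|+Y(D), \tag{1}$$

where

$$Y=\begin{cases}s(P)+s(H)-\sum_{v\in K}d_P(v)\,d_H(v)&\text{(2-star)},\\[3pt] \sum_{v\notin K}\binom{d_{P_1}(v)}2+s(H)+2T(P)-T(D)&\text{(Strauss)}.\end{cases}$$

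Adding a defect that meets $j$ others changes $Y$ by at most $2j$. If $D$ contains only particles or only holes, then $0\le Y\le s(D)$.

The quasi-clique is a core of size $\kappa_\sigma$ with a star of $n_\sigma$ defects. Therefore

$$F(\kappa_\sigma)-\frac b2n_\sigma=X^*-\binom{n_\sigma}2. \tag{2}$$

The increment $F(\kappa+1)-F(\kappa)$ equals $\frac12\big[(1+2\chi)(L-\binom\kappa2)-\chi\kappa\big]$. It is nonnegative for $\kappa<k$, negative for $\kappa>k$, and $O(N)$ for $\kappa=k$. With $\phi=m(k-m)/2$, we conclude that

$$F(\kappa)\le X^*+\phi+O(N). \tag{3}$$

Also $|D|\ge|L-\binom\kappa2|$, which gives

$$|\kappa-k|\le C(1+|D|/N). \tag{4}$$

The defects at a node split into an *inner star*, whose other ends lie in $K$, and an *outer star*. Inner stars are called *active*. In the 2-star model, outer stars centred in $K$ are also called active.

Given $\theta$, a star is *large* if it has more than $\theta$ defects. A defect is *private* if it lies in exactly one large star. Let $x$ and $x'$ count the private defects of active and inactive stars respectively, and let $y=|D|-x-x'$. Let $t$ be the largest number of private defects in one active star.

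**Lemma 2.** *Let $K$ be optimal, $|\kappa-k|\le k/100$ and $|D|\le\theta^2/4$. Then $t\le\kappa/2$ and*

$$X(G)\le F(\kappa)-\frac b2|D|+\frac{xt}2+C\theta|D|. \tag{5}$$

*For given $K$, $y$ and $z=x+x'$, the number of such sets $D$ is at most*

$$N^{2z/\theta}\,(2eN/\theta)^z\binom{N^2}y. \tag{6}$$

*Proof.* Moving one node into or out of $K$ cannot reduce $|D|$, so every inner star has at most $\kappa/2$ defects. In the 2-star model the same holds for outer stars, because $p>1/2$ gives $N-\kappa\le\kappa/2$.

There are at most $2|D|/\theta\le\theta/2$ large stars, and two stars share at most one defect. So every star has at most $\theta$ defects that are not private to it, and every large star has at least $\theta/2$ private ones.

An active star of size $d$ with $t_i$ private defects contributes at most $\binom d2\le t_i^2/2+\theta d$ to $Y$. These terms sum to at most $xt/2+2\theta|D|$.

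In the Strauss model the rest of $Y$ is at most $T(P)\le|D|^{3/2}\le\theta|D|$.

In the 2-star model the rest is at most $\sum_{v\notin K}d_0(d_1+d_0/2)$, where $d_i=d_{P_i}(v)$. Here $d_1+d_0/2\le\frac34\kappa$, and each private defect is counted once. The sum is thus at most $\frac34\kappa|P_0|+2\theta|D|$, and the first term is cancelled by $-a|P_0|$ in (1). This proves (5).

There are at most $2z/\theta$ centres of large stars. Choosing them, then the $z$ private defects at these centres, then the other $y$ defects, gives (6). ∎

*Proof of Theorem 1.* For the upper bound, take $\theta=\xi N$ with $\xi$ small compared with $\eta$. By Lemma 1 and (4), we may restrict to the event $\mathcal E$ that $\operatorname{dist}(G)\le\gamma N^2$, with $\gamma$ so small that Lemma 2 applies and $|\kappa-k|\le\xi k$. By (3) and (5),

$$X\le X^*+Ck(m+1)-(\tfrac12-C\xi)k(z+y)+\tfrac14kz .$$

The quasi-cliques give $Z\ge\frac12\binom Nke^{\mu X^*}$. By (4), there are at most $Ce^{C|D|/N}\binom Nk$ possible cores. Using (6) and $\mu k\to\infty$,

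$$\mathbb E\big[e^{\xi\mu k\operatorname{dist}};\mathcal E\big]\le Ce^{C\mu k(m+1)}\sum_z\big(C_\xi e^{-\mu k/8}\big)^z\sum_y\binom{N^2}ye^{-(1/2-\eta)\mu ky}.$$

The right side is at most $C\exp\{C\mu k(m+1)+N^2e^{-(1/2-\eta)\mu k}\}$. Markov's inequality gives the upper bound.

For the lower bound, suppose that $u=\lfloor N^2e^{-(1/2+\eta)\mu k}\rfloor\ge1$ and $\operatorname{dist}(G)\le u$. All but $o(N)$ nodes meet at most $\xi k$ defects. Among these nodes, create a hole and a particle of $P_1$. There are at least $cN^4$ ways to do so, and by (1) each lowers $X$ by at most $(1+\eta)k$.

In the new graph $G'$, the deleted link has both ends of degree at least $0.9k$, and the new link has an end of degree at most $0.1k$. Since $\operatorname{dist}(G')\le u+2$, only $Cu$ pairs fit either description. Indeed, such a pair is either a defect or meets one of the $O(u/N)$ nodes that have at least $0.8k$ defects.

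So $G'$ has at most $Cu^2$ preimages, and

$$\mathbb P(\operatorname{dist}\le u)\le Cu^2N^{-4}e^{(1+\eta)\mu k}\le Ce^{-\eta\mu k}\to0 .$$

∎

### 3.3 The vapor

From now on we assume (H), so $\mu k\ge(3+\varepsilon)\ell$. We fix $\eta>0$ small compared with $\varepsilon$. Passing to subsequences, we assume that $m/k\to\rho\in[0,\frac12]$.

**Lemma 3.** *Let $d$ be an integer with $1\le d\le\eta k$, and let $u\le2N$ with $u/d=o(N)$. Consider the graphs with a core of size $\kappa_\sigma$, $|D|\le u$ and $\Delta(D)\le d$. A fraction $1-o(1)$ of their weight comes from those in which $D$ consists of $n_\sigma$ pairs of $\mathcal A_\sigma$.*

*Proof.* The core is the set of nodes of degree above $k/2$, so it is determined by the graph.

In the 2-star model, move a particle of $P_0$ to a vacant pair with one end in $K$, both of whose ends meet fewer than $d$ defects. There are at least $cN^2$ choices, each image has at most $uN^2$ preimages, and $X$ increases by at least $k-Cd$. So each particle of $P_0$ costs a factor at most $CNe^{-\mu(k-Cd)}=o(1)$. We may therefore assume $P_0=\emptyset$ in this model.

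In both models, $D$ now has $n_\sigma+j$ defects in $\mathcal A_\sigma$ and $j$ of the opposite kind. If $j\ge1$, delete one of each. There are at least $n_\sigma+1$ choices and at most $N^4$ preimages. So the weight of level $j$ is at most

$$\frac{N^4}{n_\sigma+1}\,e^{-\mu(k-Cd)}\le N^{-\varepsilon/2}$$

times the weight of level $j-1$. ∎

Theorem 1 gives $\operatorname{dist}(G)\le Cm+o(N)$ whp. Combining this with Lemma 3 for $u=d=\lfloor\eta k\rfloor$, we obtain the following for an optimal core, whp:

$$\begin{aligned}&\rho>0:&&|D|\le Cm\ \text{ and }\ \kappa=k+O(1);\\ &\rho=0:&&\kappa=\kappa_\sigma,\ D\subset\mathcal A_\sigma\ \text{ and }\ |D|=m,\ \text{ where }n_\sigma=m.\end{aligned} \tag{7}$$

Let $\mathcal V_\sigma$ be the set of graphs having a core of size $\kappa_\sigma$ with $|D|\le2n_\sigma$ and $\Delta(D)\le\eta m$.

**Lemma 4.** *If $m\to\infty$ and $\mu n_\sigma\le(2+\varepsilon/2)\ell$, then $w(\mathcal V_\sigma)\sim W_\sigma$. The law conditioned on $\mathcal V_\sigma$ is within $o(1)$ of $V_\sigma$ in total variation.*

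*Proof.* Drop the index $\sigma$. We have $n\le2m$, since otherwise $n>2k/3$, which contradicts the bound on $\mu n$.

Let $D$ be a uniformly random $n$-subset of $\mathcal A$. Then

$$\mathbb EY=\frac{\Gamma n(n-1)}{A(A-1)}+O(n^3/N^3),$$

so $\mu\mathbb EY=\mu\Gamma n^2/A^2+o(1)$. By Lemma 3, (1) and (2), it remains to prove that

$$e^{\mu(Y-\mathbb EY)}\,\mathbf 1\{\Delta(D)\le\eta m\}\to1\quad\text{in }L^1. \tag{8}$$

We use $\mu n\le3\ell$ and $0\le Y\le s(D)$.

*Case $n\le N^{1/4}$.* Reveal the defects one at a time, and let $z$ count those that meet an earlier one. Each positive value $z$ has probability at most $\binom nz(Cn/N)^z\le(CN^{-1/2})^z$.

On the event in (8), $Y\le2\eta nz$, so $e^{\mu Y}\le N^{6\eta z}$. Hence the values $z\ge1$ contribute $o(1)$. For $z=0$ we have $Y=0$, and $\mu\mathbb EY\to0$. This gives (8).

*Case $n>N^{1/4}$.* Put $d_0=N^{1/10}$. Now let $z$ count the defects that meet a node of defect degree above $d_0$. There are at most $2z/d_0$ such nodes. So each positive value $z$ has probability at most

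$$N^{2z/d_0}\binom nz\Big(\frac{Cz}{Nd_0}\Big)^z\le N^{-z/11}.$$

On the event in (8), $Y\le nd_0+\eta nz$, so $e^{\mu Y}\le N^{3d_0+3\eta z}$. The event $\Delta(D)>100d_0$ implies $z>100d_0$. For $\eta\le1/100$, both its probability and its contribution to (8) are therefore smaller than any power of $N$.

On the remaining sets, $Y$ is $Cd_0$-Lipschitz in Hamming distance, as one sees by passing through the intersection of two sets. Extend it to a $Cd_0$-Lipschitz function $\tilde Y$ of all $n$-subsets. Then $\mu|\mathbb E\tilde Y-\mathbb EY|\to0$. The inequalities of Jensen and Azuma give, for $\nu=\mu$ and $\nu=2\mu$,

$$1\le\mathbb E\,e^{\nu(\tilde Y-\mathbb E\tilde Y)}\le e^{C\mu^2nd_0^2}\le \exp\big(C\ell^2N^{-1/20}\big)\to1 .$$

Thus $e^{\mu(\tilde Y-\mathbb E\tilde Y)}\to1$ in $L^2$, and (8) follows. ∎

### 3.4 The droplet

Let $\mathcal Q$ be the set of graphs having a core of size $k$ and a node $v\notin K$ such that at most $\eta m$ defects do not join $v$ to $K$.

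In the 2-star model, let $\mathcal Q'$ be the analogous set in which $v\in K$ and all but at most $\eta m$ defects are particles at $v$. In the Strauss model put $\mathcal Q'=\emptyset$.

**Lemma 5.** *Let $m\to\infty$ and $\mu m\ge(2-\eta)\ell$. Then $w(\mathcal Q\cup\mathcal Q')\le W_*e^{o(m)}$.*

*If moreover $\mu m-2\ell$ is bounded below, then $w(\mathcal Q)\sim W_0=O(W_*)$ and $w(\mathcal Q')=o(W_*)$. In this case the law conditioned on $\mathcal Q$ is within $o(1)$ of $Q$ in total variation.*

*Proof.* In $\mathcal Q$ the degrees determine $K$ and $v$. Suppose that the defects outside the star at $v$ are $i$ particles and $j$ holes, and put $q=i+j$. The star then has $t=r-i+j$ links. By (1) and (2),

$$X=X^*-ri-(k-r)j-\chi\big[(k-1)|P_0|-t\,d_{P_0}(v)\big]+O(q^2).$$

Since $k-1-t\ge m/2$, each particle of $P_0$ in the 2-star model costs an extra factor at most $e^{-\mu m/2}\le N^{-1/2}$. Also

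$$\binom kt=\binom kr\Big(\frac r{k-r}\Big)^{i-j}e^{O(q^2/m)} .$$

So the graphs with given $i,j$ and all particles in $\mathcal A_+$ have total weight

$$W_*\,\frac{\lambda_+^i\lambda_-^j}{i!\,j!}\,e^{O(\mu q^2)}, \tag{9}$$

and their individual weights agree up to the last factor.

Because $\mu m\ge2$, the larger of $\lambda_\pm$ is, up to a constant, the one with exponent $-\mu m$. Thus $\lambda_\pm\le CNme^{-\mu m}$. The total weight at a given $q\ge1$ is therefore at most $W_*B_q^{\,q}$, where

$$B_q=\frac{CNm}q\,e^{-\mu(m-Cq)} .$$

In $\mathcal Q'$ the same upper bound on $X$ holds without the term $t\,d_{P_0}(v)$. The factor $\binom kt$ is replaced by $\binom{N-k}t\le2^{-t}\binom kt$. Hence

$$w(\mathcal Q')\le C\,2^{-m/2}\,W_*\Big(1+\sum_qB_q^{\,q}\Big).$$

For $q\le\eta m$ we have $B_q\le CmN^{-1/2}/q$. So $\sum_qB_q^{\,q}\le\exp(CmN^{-1/2})$, which is the first claim.

Now let $\mu m-2\ell$ be bounded below. Then

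$$B_q\le\frac{C'm}{Nq}\,N^{2Cq/m},$$

and the right side is log-convex in $q$. For fixed $q_0$, its maximum on $[q_0,\eta m]$ is therefore at most $C'/q_0+o(1)$. So the terms with large $q$ are uniformly negligible.

It remains to treat each fixed $q\ge1$. If $m/N\to0$ or $\mu$ is bounded away from zero, then $B_q\to0$ and $\lambda_\pm\to0$. Otherwise $\mu\to0$ along a subsequence, and the last factor in (9) tends to one. Summing (9) proves the remaining claims. ∎

### 3.5 Absence of intermediate states

**Lemma 6.** *If $m\to\infty$, then whp one of the following holds.*

- *$G\in\mathcal Q\cup\mathcal Q'$ and $\mu m\ge(2-\eta)\ell$.*
- *$G\in\mathcal V_\sigma$ for some $\sigma$ with $\mu n_\sigma\le(2+\eta)\ell$.*

*Proof.* Assume (7), and apply Lemma 2 with $\theta=\xi m$, where $\xi$ is small compared with $\eta^2$. Put

$$\omega=\frac\ell{\mu m},\qquad g=\frac k2-\omega m,\qquad g_0=\min\Big(g,\frac{k-m}2\Big).$$

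By (H), $\omega m\le k/3$. Hence $g_0\ge k/6$ and $(1+\omega)m\le k$. Define the cost

$$\mathcal C=\frac{x(k-t)}2+\frac k2x'+gy .$$

Use (5) with (3) if $\rho>0$, and with (2) if $\rho=0$. In both cases

$$X\le X^*+\phi-\frac k2|D|+\frac{xt}2+C\xi m^2 .$$

The bound (6) is at most $(N/m)^{|D|}N^ye^{o(m\ell)}$. By (7), $(N/m)^{|D|}\le\binom kme^{O(m)}$. So the graphs with given $\kappa,x,x',y,t$ have weight at most

$$W_*\exp\big\{\mu(\phi-\mathcal C+C\xi m^2)+o(m\ell)\big\}.$$

There are two lower bounds on $Z$. The quasi-cliques give $Z\ge W_*$. The graphs with $m$ defects in $\mathcal A_\sigma$ and $\Delta(D)\le k/4$, where $n_\sigma=m$, have $Y\ge0$ and give

$$Z\ge W_*\exp\{m\ell-\mu m^2/2-o(m\ell)\}.$$

Together these say that $Z\ge W_*\exp\{\mu(\phi-g_0m)-o(m\ell)\}$. There are only $N^{O(1)}$ classes, and $m\to\infty$. Thus whp

$$\mathcal C-g_0m\le C\xi(1+\omega)m^2. \tag{10}$$

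If $t\le m$, we use the identity

$$\mathcal C-g_0m=g_0(|D|-m)+\frac{x(m-t)}2+xm(\omega-\tfrac12)_++ym(\tfrac12-\omega)_++x'm\max(\omega,\tfrac12),$$

in which every term is nonnegative. The case $t>m$ requires $\rho>0$. There $t\le k/2+O(1)$ gives

$$\mathcal C-g_0m\ge\frac{(t-m)^2}2+\frac k6(|D|-t)+m^2(\omega-\tfrac12)_+-O(N).$$

Put $\eta'=\eta/100$. For small $\xi$, comparison with (10) yields $|D|\le(1+\eta')m$ and $x'\le\eta'm$, together with one of two alternatives:

$$x\le\eta'm\ \text{ and }\ \omega\ge\tfrac12-\eta',\qquad\text{or}\qquad t\ge(1-\eta')m\ \text{ and }\ \omega\le\tfrac12+\eta'.$$

The bound on $|D|$ forces $\kappa=\kappa_\sigma$ for some $\sigma$ with $n_\sigma\le(1+\eta')m$.

In the first alternative, $\Delta(D)\le2\theta+x+x'\le\eta m$, so $G\in\mathcal V_\sigma$.

In the second, one active star contains all but $2\eta'm$ defects. If $\kappa=k$, it consists of particles, and $G\in\mathcal Q\cup\mathcal Q'$. If $\kappa=k+1$, it consists of holes, and removing its centre from the core shows that $G\in\mathcal Q$. The conditions on $\mu$ follow from those on $\omega$. ∎

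### 3.6 The balance of the phases

*Proof of Theorem 2.* Write $n=n_\sigma$. Comparing a sum with an integral gives

$$\binom{A_\sigma}n\Big/\binom kn=(A_\sigma/k)^n\,e^{n\psi(n/k)+o(n)} .$$

Both $N-k$ and $k+1$ are of order $A_\sigma/k$. Therefore

$$\log\frac{W_\sigma}{W_*}=\binom n2(\mu_\sigma-\mu)+o(n)+O(\mu n^2/N),\qquad \mu_\sigma n=2\ell+O(1). \tag{11}$$

If $\mu n_\sigma>(2+\varepsilon/2)\ell$, then $W_\sigma=o(W_*)$ by (11), and Lemma 6 excludes this vapor. Otherwise Lemma 4 applies.

The sets $\mathcal Q,\mathcal V_+,\mathcal V_-$ are disjoint, as their degrees show. Part (a) now follows from Lemmas 5 and 6.

In part (b), if $\mu m<(2-\eta)\ell$, then Lemma 6 excludes the droplet. Otherwise Lemma 5 bounds its weight by $W_*e^{o(m)}$, whereas (11) gives $W_\sigma\ge W_*e^m$ for the sign with $n_\sigma=m$. ∎

*Proof of the Corollary.* Part (ii) follows from Theorem 2, (11) and the bound $W_0=O(W_*)$ in case (a).

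For (i), note that the probability of a ground state increases with $\mu$. We may therefore assume $\mu m\ge(2-o(1))\ell$, so that (H) holds.

Suppose first that $m\to\infty$. If $\mu m-2\ell\to+\infty$, then $\lambda_\pm\to0$, and $Q$ is whp a quasi-clique. If $\mu m-2\ell\to-\infty$, the graph is a vapor. A vapor has $Y\le\eta mn_\sigma<\binom{n_\sigma}2$, so it is not a ground state.

Now let $m\ge2$ be fixed, and take $\mu m=2\ell+u$ with $u$ fixed. By (7), there are finitely many possible types of $D$. A type covering $v$ nodes has weight of order

$$N^{v-m-1}\exp\Big\{-\mu\Big[\binom m2-Y\Big]\Big\}$$

relative to an active star. If its components have $m_1,\dots,m_h$ links, then $v\le m+h$ and

$$\binom m2-Y\ge\sum_{i<j}m_im_j\ge\frac m2(h-1).$$

The resulting power of $N$ is negative unless $D$ is an active star or a matching. The ratio of the weight of matchings to that of active stars is of order $e^{-(m-1)u/2}$. Letting $u\to\pm\infty$ and using monotonicity proves (i).

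Part (iii) follows from (7) if $\rho=0$. If $\rho>0$, then $G$ is whp a quasi-clique, as shown above. ∎

## 4. Conclusion

The 2-star and Strauss models do have a strong finite-size effect. In equilibrium, however, the cluster does not dissolve as $N$ grows. At fixed $\mu$ the graph is exactly $m$ pairs away from a complete cluster or a fat star. For $m\ge2$, these pairs form a star when $\mu m$ exceeds $2\log N+O(1)$ and are scattered otherwise.

The mechanism is entropic, as Gorsky and Valba expected, but it acts on one node. Scattering its $m$ links gains entropy $m\log N$ and loses weight $e^{\mu m^2/2}$.

Three questions remain open. The first is the exact law when (H) fails, where Theorem 1 gives only the order of magnitude of the number of defects. The second is the 2-star model at $p=1/2$, where the cluster and the fat star compete. The third concerns the dynamics. Our results show that the large-$N$ state seen in [1] is not a sample of the Gibbs measure, but they do not identify what produced it.
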